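\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\defn[1]{{\bf #1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\on}{on}

\begin{document}

\title{Covering by two bases: barriers and blossoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bouchet asked in 1997 when a $2$-matroid can be covered by two bases,
  and raised the question of a min--max formula in the tight case. That
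  case amounts to finding the diameter of an even delta-matroid. It was
  understood for delta-matroids represented by skew-symmetric matrices,
  and the formula conjectured for the general case was recently
  disproved by Wang and Yan.

  We solve the problem for all even delta-matroids. The obstructions to
  covering are families of disjoint odd sets, which we call {\em barriers},
  and they give an exact formula of Tutte--Berge type. We also give a
  deterministic polynomial time algorithm, using only a feasibility
  oracle, which finds an optimal pair of bases and an optimal barrier.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Introduction, and statement of results}

\subsection{Some covering problems}

An \defn{even delta-matroid} $D=(V,\F)$ consists of a finite set $V$ and a
nonempty family $\F$ of \defn{feasible} subsets, subject to one axiom:
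\begin{quote}
  if $F,G\in\F$ and $u\in F\sd G$, then $F\sd\{u,w\}\in\F$ for some
  $w\in F\sd G$ with $w\neq u$.
\end{quote}
We study the \defn{deficiency}
$$ \delta(D)=\min_{F_1,F_2\in\F}\ |V\setminus(F_1\sd F_2)|. $$
So $|V|-\delta(D)$ is the diameter of $D$, and $\delta(D)=0$ exactly when $V$
can be partitioned into two feasible sets. Even delta-matroids are
equivalent to Bouchet's {\em tight $2$-matroids} \cite{B1,B3}, and in that
language $\delta(D)$ is the least number of elements left uncovered by two bases.

Three special cases show what is involved.
\begin{itemize}
\item If $\F$ is the set of bases of a matroid, then $\delta(D)$ is given by
  the matroid partition theorem \cite{EdPart}, and can be computed from an
  independence oracle.
\item If $\F$ consists of the vertex sets of the matchings of a graph, then
  $\delta(D)$ is the number of vertices missed by a maximum matching. It is
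  given by the Tutte--Berge formula and computed by the blossom algorithm
  \cite{EdBlossom}.
\item If $\F$ records the directed Euler circuits of a $2$-regular digraph,
  then $\delta(D)=0$ says that two Euler circuits use different transitions at
  every vertex. This problem was studied by Andersen, Bouchet and Jackson
  \cite{ABJ}; see also \cite{BJ}.
\end{itemize}

Bouchet \cite{B1} asked for a characterization of the $2$-matroids that can be
covered by two bases, and raised a min--max question in the tight case. His
conjectural formula for the diameter is recorded in Geelen's thesis
\cite{Gee}. Wang and Yan \cite{WY}, whose account of the history we follow,
have now shown that this formula fails, already for Euler circuits.

The closest positive results assume that $D$ is represented by a
skew-symmetric matrix. In that case Geelen, Iwata and Murota \cite{GIM} gave a
min--max theorem and a polynomial time algorithm, and Geelen and Iwata
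\cite{GI} gave a formula for the diameter in terms of extensions of $D$. These
results belong to the theory of linear matroid parity. For general matroids,
the parity problem needs exponentially many oracle calls \cite{JK,Lov}, so one
might expect representability to be essential here too. We show that it is not.

\subsection{Barriers}

A \defn{barrier} is a pair $(\A,X)$, where $\A$ is a family of disjoint subsets
of $V$, each of odd size, and $X\subseteq V$. Given a feasible set $F$, we say
that $A\in\A$ is \defn{on} if $|A\cap(F\sd X)|$ is odd, and \defn{off} otherwise.
Write $\on(F)$ for the set of members of $\A$ which are on, and call
$\ell(F)=|\on(F)|$ the \defn{level} of $F$. The \defn{value} of the barrier is
$$ |\A|-2\max_{F\in\F}\ell(F). $$
If $A$ is off for both $F_1$ and $F_2$, then $|A\cap(F_1\sd F_2)|$ is even, so
the odd set $A$ is not contained in $F_1\sd F_2$. Hence
\begin{equation}\label{E:weak}
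  \delta(D)\ \geq\ \text{the value of any barrier.}
\end{equation}

\begin{thm*}[Theorem \ref{T:minmax}]
  The deficiency of an even delta-matroid is the largest value of a barrier.
  In particular, $V$ can be partitioned into two feasible sets if and only if,
  for every barrier $(\A,X)$, some feasible set turns on at least half of $\A$.
\end{thm*}

In \S\ref{sec:examples} we exhibit the barriers behind the matroid partition
theorem, the Tutte--Berge formula, and the examples of Wang and Yan.

\subsection{An algorithm}

Throughout, $n=|V|$, and $D$ is given by one feasible set together with an
oracle which says whether a set is feasible. Both are easily obtained from a
rank oracle for the corresponding $2$-matroid.

\begin{thm*}[Theorem \ref{T:algorithm}]
  There is a deterministic algorithm, running in time polynomial in $n$, which
  finds two feasible sets at maximum distance and a barrier of value $\delta(D)$.
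\end{thm*}

The scheme is that of Edmonds \cite{EdBlossom}: look for an alternating walk,
shrink a blossom, and repeat. Kazda, Kolmogorov and Rol\'inek \cite{KKR} have
used blossoms with even delta-matroids before, for edge constraint
satisfaction problems whose constraints are listed explicitly. With only an
oracle there is a further difficulty. Once many sets have been shrunk, a
feasibility test in the shrunken delta-matroid is itself a parity problem.
We avoid these tests by showing that the search never has to look inside more
than two shrunken sets at a time (Proposition \ref{P:barrier}).

That proposition and Lemma \ref{L:second} are the two places where it matters
that $F_1$ and $F_2$ come from the {\em same} delta-matroid. We have made no
attempt to optimize the exponent in the running time.

\section{Some background on even delta-matroids}

\subsection{Exchanges and edges}

When we apply the axiom as stated above, we say that we \defn{exchange $u$ in
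$F$ towards $G$}, and we call $w$ the \defn{partner}. The result is closer to
$G$, where the distance between two sets is the size of their symmetric
difference. An exchange takes at most $n$ oracle calls. Repeated exchanges
show that any two feasible sets are at even distance.

An \defn{edge} of a feasible set $F$ is a two-element set $\{u,w\}$ with
$F\sd\{u,w\}$ feasible. We then call $w$ a \defn{neighbour} of $u$. To
\defn{pivot} along the edge is to replace $F$ by $F\sd\{u,w\}$. After this pivot,
every other former neighbour $w'$ of $u$ is a neighbour of $w$, because
\begin{equation}\label{E:inherit}
  F\sd\{u,w\}\sd\{w,w'\}=F\sd\{u,w'\}.
\end{equation}
Away from the neighbours of $u$, a pivot has no effect:

\begin{lem}\label{L:local}
  Let $\{u,w\}$ be an edge of $F$, and let $S\subseteq V\setminus\{u\}$ contain
  no neighbour of $u$. Then $F\sd S$ is feasible if and only if
  $F\sd\{u,w\}\sd S$ is feasible.
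\end{lem}

\begin{proof}
  Suppose $F\sd S$ is feasible, and exchange $u$ in it towards $F\sd\{u,w\}$.
  If the partner is $w$ we are done. Otherwise we get a feasible set which
  differs from $F$ in $u$ and a subset of $S$. Exchanging $u$ in $F$ towards
  that set gives a neighbour of $u$ in $S$, a contradiction.

  By \eqref{E:inherit}, $w$ has no neighbour in $S$ after the pivot. So the
  converse follows from the same argument.
\end{proof}

\subsection{Shrinking}

Let $\Q$ be a family of disjoint nonempty subsets of $V$. Its \defn{classes} are
its members, together with the singletons that they do not cover. For
$F\subseteq V$, let $\ol F$ be the set of classes which meet $F$ in an odd number
of elements. Let $D/\Q$ be the set system on the classes with feasible sets
$\{\ol F: F\in\F\}$. We identify a singleton class with its element. In
computations, a feasible set of $D/\Q$ is always stored as a representative
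in $\F$.

The next lemma is an instance of the composition of delta-matroids due to
Bouchet and Cunningham \cite{BC}. We need an effective version.

\begin{lem}\label{L:shrink}
  $D/\Q$ is an even delta-matroid, and an exchange in $D/\Q$ can be carried
  out with at most $n$ exchanges in $D$.
\end{lem}

\begin{proof}
  Let $T\in\ol F\sd\ol G$. We maintain $H\in\F$ and a class $S$ with
  $\ol H=\ol F\sd\{T\}\sd\{S\}$, starting from $H=F$ and $S=T$. If $S\neq T$ and
  $S\in\ol F\sd\ol G$, then $S$ is a partner for $T$. Otherwise
  $S\in\ol H\sd\ol G$. In that case exchange an element of $S$ in $H$ towards
  $G$, and replace $S$ by the class of the partner. Each step brings $H$ closer
  to $G$, so the process stops.
\end{proof}

\subsection{A proximity lemma}

Bounds of the following kind have been studied for matroid bases with
congruence constraints; see \cite{LX}.

\begin{lem}\label{L:proximity}
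  Let $F,G\in\F$, and let $F\sd G=Z_1\sqcup\cdots\sqcup Z_s$. There is a feasible
  $G'$ with $F\sd G'\subseteq F\sd G$ such that, for each $j$, the number
  $|Z_j\cap(F\sd G')|$ has the parity of $|Z_j|$ and is at most $s-1$.
\end{lem}

\begin{proof}
  Take $G'$ closest to $F$ subject to the containment and the parity
  conditions. Rename it $G$, and cut down the $Z_j$ accordingly. By symmetry it
  is enough to prove $|Z_1|\leq s-1$.

  Call $S\subseteq F\sd G$ {\em admissible} if $G\sd S$ is feasible. Admissible sets
  have even size, and by minimality no nonempty one meets every $Z_j$ evenly.
  An exchange towards $G$ removes two elements from an admissible set, and an
  exchange towards $F$ adds two. In each case we may prescribe one of the two.

  Every admissible $S$ satisfies
  \begin{equation}\label{E:balance}
    |S\cap Z_1|\leq|S\setminus Z_1|.
  \end{equation}
  Indeed, removing an element outside $Z_1$ and its partner preserves the
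  failure of \eqref{E:balance}. A smallest counterexample would therefore be a
  nonempty even subset of $Z_1$, which is impossible.

  Starting from $\emptyset$ and repeatedly adding a missing element of $Z_1$ with
  its partner, we reach an admissible $S\supseteq Z_1$ with equality in
  \eqref{E:balance}. If $|Z_1|\geq s$, then two elements $w,w'$ of
  $S\setminus Z_1$ lie in the same $Z_j$. Remove the other elements of
  $S\setminus Z_1$ one at a time. By \eqref{E:balance}, each partner is in $Z_1$.
  We are left with $w$, $w'$ and two elements of $Z_1$. This set meets every
  $Z_j$ evenly, a contradiction.
\end{proof}

\begin{cor}\label{C:edges}
  If $|\Q|\leq2$, then all edges of a given feasible set $\ol F$ of $D/\Q$ can
  be found in polynomial time, along with representatives for the pivoted sets.
\end{cor}

\begin{proof}
  If $\ol G\sd\ol F$ has two elements, then $F\sd G$ lies in at most four
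  classes. By Lemma \ref{L:proximity}, it is enough to test the sets within
  distance $12$ of $F$.
\end{proof}

\section{Links and blossoms}\label{sec:blossoms}

Fix a partition $\PP$ of $V$ into sets of odd size, called \defn{blocks}. A
\defn{pair} is an ordered pair $P=(F_1,F_2)$ of feasible sets. A block $B$ is a
\defn{hole} of $P$ if $|B\cap F_1|\equiv|B\cap F_2| \pmod 2$, and $h_\PP(P)$ denotes
the number of holes. Since $|F_1\sd F_2|$ is even, so is the number of blocks
that are not holes. Thus
\begin{equation}\label{E:parity}
  h_\PP(P)\equiv|\PP|\equiv n\pmod 2.
\end{equation}
When all blocks are singletons, the minimum of $h_\PP$ is $\delta(D)$.

In this section we show that an alternating walk between holes lets us either
reduce the number of holes or safely merge three blocks. In
\S\ref{sec:barriers} we show that the absence of such walks yields a barrier.

\subsection{From links to blossoms}

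An edge of $F_c$ is said to have \defn{colour} $c$, and $\bar c$ denotes the other
colour. Suppose we pivot along an edge from a hole $B$ to another block $B'$.
If $B'$ is a hole, then both holes disappear. If not, the hole moves from $B$
to $B'$.

A \defn{walk} of length $L$ is a sequence of blocks $B_0,\ldots,B_L$, with
$B_{j-1}\neq B_j$, together with edges $e_1,\ldots,e_L$ of alternating colours such
that $e_j$ joins $B_{j-1}$ to $B_j$. Consecutive edges need not share an element.
A \defn{link} is a walk of positive length whose first and last blocks are
holes, possibly the same one.

Consider a walk $B_0,\ldots,B_m$ whose blocks are distinct, and in which $B_0$ is
the only hole. We try to move the hole along it by pivoting along
$e_1,e_2,\ldots$ in turn. {\em Time $t$} is the moment after $t$ pivots, and $u_t$
is the end of $e_{t+1}$ in $B_t$. A \defn{chord at time $t$} is an edge present at
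that time, of the same colour as $e_{t+1}$, from $u_t$ to one of
$B_{t+2},\ldots,B_m$. By Lemma \ref{L:local}, the remaining edges of the walk
survive as long as no chord has occurred. We call the walk \defn{clean} if no
chord ever occurs.

A \defn{blossom} is a link $B_0,B_1,\ldots,B_L=B_0$ such that both
$$ B_0,B_1,\ldots,B_{L-1}\qquad\text{and}\qquad B_L,B_{L-1},\ldots,B_1 $$
are clean walks. In particular $B_0,\ldots,B_{L-1}$ are distinct, and $B_0$ is the
only hole among them.

\begin{lem}\label{L:blossom}
  Given a pair with $d$ holes and a link, one can find in polynomial time
  either a pair with fewer holes, or a pair with $d$ holes and a blossom.
\end{lem}

\begin{proof}
  It is enough to find fewer holes, a blossom, or a shorter link in some pair
  with $d$ holes. Let the link be $B_0,\ldots,B_L$. Let $m$ be largest such that
  $B_0,\ldots,B_m$ are distinct and $B_0$ is the only hole among them. Then $m<L$.

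  Suppose first that $B_0,\ldots,B_m$ is not clean. Take the first time $t$ at
  which there is a chord, and a chord $\{u_t,w\}$ with $w\in B_j$ and $j$ as small
  as possible. Let $c$ be its colour.
  \begin{itemize}
  \item Let $j-t$ be odd, so that $e_j$ has colour $c$. The earlier pivots of
    colour $c$ were made at times $t'\leq t-2$, and $u_{t'}$ then had no
    neighbour of that colour in $B_t\cup B_j$. By Lemma \ref{L:local}, the chord
    is already an edge at time $0$. Using it in place of $e_{t+1},\ldots,e_j$
    shortens the link.
  \item Let $j-t$ be even, and pass to time $t+1$. The edges $e_{t+2},\ldots,e_j$
    survive, by Lemma \ref{L:local} and the minimality of $j$. By
    \eqref{E:inherit}, there is now an edge of colour $c$ from $w$ to the hole
    $B_{t+1}$. These edges form a link of length $j-t<L$.
  \end{itemize}

  Now suppose that $B_0,\ldots,B_m$ is clean. There are three possibilities for
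  $B_{m+1}$.

  \textbf{Case 1:} $B_{m+1}$ is a hole other than $B_0$. Move the hole from $B_0$
  towards $B_m$. If it is ever joined to $B_{m+1}$ by an edge, a pivot removes
  two holes. Until then $e_{m+1}$ survives by Lemma \ref{L:local}, so this
  happens by time $m$.

  \textbf{Case 2:} $B_{m+1}=B_i$ with $1\leq i<m$. If $m+1-i$ is even, deleting
  $e_{i+1},\ldots,e_{m+1}$ shortens the link. If it is odd, then $e_{m+1}$ has the
  colour of $e_{i+1}$. The pivots of that colour before time $i$ are made at
  times $t\leq i-2$, when $u_t$ has no neighbour of that colour in $B_i\cup B_m$.
  So at time $i$ the edges $e_{i+1},\ldots,e_{m+1}$ are all present, and they form
  a shorter link.

  \textbf{Case 3:} $B_{m+1}=B_0$. If $m+1<L$, we truncate the link. Otherwise we
  apply the whole argument to the reversed link. If that also ends in this
  case, then the link is a blossom.
\end{proof}

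\begin{lem}\label{L:touch}
  Suppose that a pair has a blossom, and that an edge joins a hole outside the
  blossom to a block of the blossom. Then one can find a pair with fewer holes
  in polynomial time.
\end{lem}

\begin{proof}
  Let the edge be $\{h,w\}$, of colour $c$, with $h$ in the outside hole and
  $w\in B_j$. We may assume $0<j<L$, as otherwise the edge joins two holes. The
  two clean walks enter $B_j$ along $e_j$ and $e_{j+1}$, which have different
  colours. Reversing the blossom if necessary, assume that $e_j$ has colour
  $\bar c$, and move the hole from $B_0$ to $B_j$.

  Each pivot of colour $c$ is made at a time $t\leq j-2$, so $w$ is not then a
  neighbour of $u_t$ in that colour. If $h$ is one, we have an edge between two
  holes. If not, $\{h,w\}$ survives by Lemma \ref{L:local}. So by time $j$ we have
  found an edge between two holes.
\end{proof}

\subsection{Blossoms of length two}

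To keep all blocks odd we must merge three of them, but a blossom of length
two has only two. The next lemma supplies a third. It is an effective form of
Bouchet's orthogonality theorem for the circuits of a multimatroid \cite{B2}.

\begin{lem}\label{L:second}
  Suppose that the blocks are singletons, that $i$ is a hole of $(F_1,F_2)$ and
  $k$ is not, and that $\{i,k\}$ is an edge of both colours. With polynomially
  many exchanges, one can find either a pair with fewer holes, or an element
  $l\neq k$, not a hole, such that $\{i,l\}$ is an edge of both colours.
\end{lem}

\begin{proof}
  We keep a set $N_c$ of known neighbours of $i$ in each colour, starting from
  $N_1=N_2=\{k\}$. We are done if some $N_c$ contains a hole, or if
  $N_1\cap N_2\neq\{k\}$. Otherwise we enlarge one of the two sets as follows.

  Put $H_c=F_c\sd\{i,k\}$ and $Y_c=(N_c\cup\{i\})\setminus\{k\}$. Call $u\in Y_c$
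  {\em right} for a feasible set $G$ if $G$ agrees with $H_c$ at $u$. This is
  unambiguous, since $Y_1\cap Y_2=\{i\}$ and $H_1,H_2$ agree at $i$.

  Start with $G=F_1$. At each step, let $c$ be the unique colour such that $G$
  agrees with $F_c$ at $k$. If some $u\in Y_c$ is not right, exchange $u$ in $G$
  towards $H_c$. The number of right elements of $Y_1\cup Y_2$ does not fall. It
  rises if the partner is $k$, which is the only way for $c$ to change. While
  $c$ is unchanged, $G$ approaches $H_c$. So after $O(n^2)$ steps every element
  of $Y_c$ is right.

  At that point $F_c\sd G$ contains $i$ and no element of $N_c$. Exchanging $i$
  in $F_c$ towards $G$ gives a neighbour of $i$ outside $N_c$.
\end{proof}

\subsection{Merging three blocks}

If $\Q\subseteq\PP$, then $\PP$ induces a partition of the ground set of $D/\Q$ into
odd blocks, the members of $\Q$ becoming singletons. A pair has the same holes
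in $D/\Q$ as in $D$, and each of its walks in $D$ is also a walk in $D/\Q$. We say
that a pair is \defn{linked} if it has a link in $D/\Q$ for some $\Q\subseteq\PP$ with
$|\Q|\leq2$. By Corollary \ref{C:edges} and a graph search, we can test this, and
find such a link, in polynomial time.

\begin{prop}\label{P:merge}
  Given a linked pair with $d$ holes, one can find in polynomial time either
  \begin{enumerate}
  \item a pair with $h_\PP<d$, or
  \item a partition $\PP'$, obtained from $\PP$ by merging three blocks, and a
    pair with $h_{\PP'}=d$.
  \end{enumerate}
  In case {\rm (2)}, any pair with $h_{\PP'}<d$ can afterwards be converted, in
  polynomial time, into a pair with $h_\PP<d$.
\end{prop}

\begin{proof}
  Apply Lemma \ref{L:blossom} in $D/\Q$, using Corollary \ref{C:edges} to find
  edges. We may assume that it gives a pair $(F_1,F_2)$ with $d$ holes and a
  blossom $B_0,\ldots,B_L$.

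  If $L\geq3$, merge $B_0$, $B_1$ and $B_2$. If $L=2$, then $i=B_0$ and $k=B_1$ are
  joined by edges of both colours in $D/\PP$. Apply Lemma \ref{L:second} there,
  using Lemma \ref{L:shrink} for the exchanges. Unless it gives fewer holes,
  merge $i$, $k$ and $l$. Either way exactly one of the merged blocks is a hole,
  so $h_{\PP'}(F_1,F_2)=d$.

  Now let $(G_1,G_2)$ be a pair with $h_{\PP'}<d$. By \eqref{E:parity}, it has at
  most $d-2$ holes among the unmerged blocks, whereas $(F_1,F_2)$ has $d-1$. So
  some hole $H\neq B_0$ of $(F_1,F_2)$ is not a hole of $(G_1,G_2)$, and
  $|H\cap(F_c\sd G_c)|$ is odd for some colour $c$. We will either find a pair with
  fewer holes, or move $F_c$ closer to $G_c$ while keeping $d$ holes and the
  structure that led to the merger. Repeating this at most $n$ times proves
  the proposition.

  \textbf{Case 1:} $L\geq3$. We work in $D/\Q$. Let $W$ be the union of the blocks
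  of the blossom, and pick $h\in H\cap(F_c\sd G_c)$. If $h$ has a neighbour in $W$ in
  colour $c$, apply Lemma \ref{L:touch}. Otherwise exchange $h$ in $F_c$ towards
  $G_c$. This does not increase the number of holes, and the partner is outside
  $W$. By Lemma \ref{L:local}, the family of $S\subseteq W$ with $F_c\sd S$ feasible is
  unchanged. So the blossom is still a blossom.

  \textbf{Case 2:} $L=2$. We work in $D/\PP$, where $H$ is a single element $h$.
  The structure to be kept is that $\{i,k\}$ and $\{i,l\}$ are edges of both
  colours, and that $i$ is the only hole among $i,k,l$. Note that an edge of
  colour $c$ from $h$ to $\{i,k,l\}$ gives a pair with fewer holes. For $\{h,i\}$ this
  is clear. For $\{h,x\}$ with $x\in\{k,l\}$, pivot along it, and pivot along $\{i,x\}$
  in colour $\bar c$.

  Exchange $h$ in $F_c$ towards $G_c$, with partner $w$. We may assume that $w$ is
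  not a hole, and that $w\notin\{k,l\}$. For each $x\in\{k,l\}$, exchange $h$ in
  $F_c\sd\{i,x\}$ towards $F_c\sd\{h,w\}$. If the partner is $i$ or $x$, we have found
  an edge of $F_c$ from $h$ to $\{i,x\}$. If it is $w$ both times, then $\{i,k\}$ and
  $\{i,l\}$ are edges of $F_c\sd\{h,w\}$, and we take this set as the new $F_c$.
\end{proof}

\section{The barrier of an unlinked pair}\label{sec:barriers}

We keep the odd partition $\PP$. This section is devoted to the following
statement.

\begin{prop}\label{P:barrier}
  If a pair $(F_1,F_2)$ with $d$ holes is not linked, then there is a barrier of
  value $d$, and it can be found in polynomial time.
\end{prop}

The barrier is easy to write down, and the work lies in bounding the level of
an arbitrary feasible set. We first do this for sets which agree with $F_1$ or
$F_2$ outside the barrier, and then remove that restriction.

\subsection{The construction}

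Let $\R_c$ consist of the holes, and of the last blocks of all walks in $D$ which
start at a hole and end with an edge of colour $\bar c$. Two such walks can be
joined end to end, either directly or through an edge. As there is no link, it
follows that $\R_1\cap\R_2$ is the set of holes, and that no edge of colour $c$
joins two blocks of $\R_c$.

Let $\A=\R_1\cup\R_2$, and let $U$ be the union of the remaining blocks. Choose $X$
to agree with $F_1$ on the blocks of $\R_1$, and with $F_2$ on those of
$\R_2\setminus\R_1$. From now on, ``on'', ``off'' and ``level'' refer to the
barrier $(\A,X)$. Only blocks of $\A$ are called on or off.

The off blocks of $F_c$ are exactly those of $\R_c$. Hence
\begin{equation}\label{E:count}
  \on(F_1)\cap\on(F_2)=\emptyset\qquad\text{and}\qquad |\A|-\ell(F_1)-\ell(F_2)=d.
\end{equation}
Call a feasible set \defn{closed} if none of its edges joins an off block to
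another off block or to $U$. An edge of colour $c$ which leaves a block of $\R_c$
ends in a block of $\R_{\bar c}\setminus\R_c$, so $F_1$ and $F_2$ are closed. Let $\F_c$
be the family of feasible sets which agree with $F_c$ on $U$. An exchange between
two members of $\F_c$ stays in $\F_c$.

We will often use the following observation:
\begin{equation}\label{E:monotone}
  \text{\em exchanging an element of an off block does not lower the level.}
\end{equation}
Indeed, the level is unchanged if the partner is in the same block or in an on
block. It rises by $1$ if the partner is in $U$, and by $2$ if the partner is in
another off block.

For feasible $F$ and $G$, let $\Q(F,G)$ be the set of blocks $A\in\on(F)$ with
$|A\cap(F\sd G)|\geq2$.

\begin{lem}\label{L:edge}
  Suppose $\ell(G)>\ell(F)$, and let $\Q=\Q(F,G)$. Then in $D/\Q$ there is an edge of
  $\ol F$, contained in $F\sd G$, which joins an off block to another off block
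  or to $U$.
\end{lem}

\begin{proof}
  Choose a feasible $G'$ closest to $F$ subject to $F\sd G'\subseteq F\sd G$ and
  $\ell(G')>\ell(F)$. By \eqref{E:monotone}, $G'$ agrees with $F$ on every off block of
  $G'$, so $\on(G')\supsetneq\on(F)$. On a block of $\on(F)\setminus\Q$, the two sets have
  the same parity and differ in at most one element, so they agree.

  Pick $A\in\on(G')\setminus\on(F)$. In $D/\Q$, the set $\ol F\sd\ol{G'}$ misses all the
  blocks of $\on(F)$. It has an odd number of elements inside $A$, and therefore
  an odd number outside. Apply Lemma \ref{L:proximity} in $D/\Q$, with $s=2$.
\end{proof}

\begin{cor}\label{C:norise}
  Let $F$ and $G$ be feasible.
  \begin{enumerate}
  \item If $F$ is closed and $\Q(F,G)=\emptyset$, then $\ell(G)\leq\ell(F)$.
  \item If $G\in\F_c$ and $|\Q(F_c,G)|\leq2$, then $\ell(G)\leq\ell(F_c)$.
  \end{enumerate}
\end{cor}

\begin{proof}
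  Part (1) is immediate from Lemma \ref{L:edge}. If (2) failed, the lemma would
  give an edge of colour $c$ between two blocks of $\R_c$ in $D/\Q(F_c,G)$.
  Together with the walks to these blocks, it would form a link there.
\end{proof}

\subsection{Sets which are fixed outside the barrier}

The next lemma uses one feasible set to turn off the on blocks of another,
changing at most one element in each of them.

\begin{lem}\label{L:swap}
  Let $F\in\F_c$ be closed, and suppose that $\ell(G)\leq\ell(F)$ for all $G\in\F_c$ with
  $|\Q(F,G)|\leq1$. Let $F'$ be feasible, with $\on(F')\cap\on(F)=\emptyset$. Then there
  is $H\in\F_c$ with
  $$ \ell(H)=\ell(F),\qquad \Q(F,H)=\emptyset,\qquad \on(H)\supseteq\on(F'). $$
\end{lem}

\begin{proof}
  Among the $H\in\F_c$ with the first two properties, take one closest to $F'$.
  Suppose that $B\in\on(F')$ is off for $H$. Exchange an element of $B$ in $H$
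  towards $F'$, with partner $w$ and result $H'$. Since $B\notin\on(F)$, only the
  block of $w$ can belong to $\Q(F,H')$.

  If $w\in U$, then $\ell(H')>\ell(F)$ and $\Q(F,H')=\emptyset$, contrary to Corollary
  \ref{C:norise}(1). If $w$ is in an off block of $H$ other than $B$, then $H'$
  violates the hypothesis. So $w$ is in $B$ or in an on block of $H$, and $H'$ is a
  member of $\F_c$ with $\ell(H')=\ell(F)$. Since $\Q(F,H)=\emptyset$, the sets $H$ and $F$
  agree on every block which is on for both. Hence $\Q(F,H')=\emptyset$, and $H'$
  contradicts the choice of $H$.
\end{proof}

By Corollary \ref{C:norise}(2), the lemma applies with $(F,F')=(F_c,F_{\bar c})$ for
both colours. So $\ell(F_1)=\ell(F_2)$. Call this number $\rho$.

\begin{lem}\label{L:frozen}
  Every member of $\F_1\cup\F_2$ has level at most $\rho$.
\end{lem}

\begin{proof}
  Take $H\in\F_c$ from Lemma \ref{L:swap}, with $\Q(F_c,H)=\emptyset$ and
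  $\on(H)=\on(F_{\bar c})$. Suppose some $G\in\F_c$ has $\ell(G)>\rho$, and take such a $G$
  closest to $H$. An exchange lowers the level by at most $2$, so
  $\ell(G)\leq\rho+2$. By \eqref{E:monotone}, $G$ agrees with $H$ on every off block of
  $G$. In particular $\on(G)\supseteq\on(F_{\bar c})$.

  Thus at most two blocks of $\on(F_c)$ are on for $G$. On all the others $G$
  agrees with $H$. So $|\Q(F_c,G)|\leq2$, contrary to Corollary \ref{C:norise}(2).
\end{proof}

\subsection{Arbitrary feasible sets}

Call a pair $(F_1',F_2')$ \defn{good} if each $F_c'$ is a closed member of $\F_c$ of
level $\rho$, and the sets $J_c=\on(F_c')$ are disjoint. The pair $(F_1,F_2)$ is good.
The holes of a good pair are the blocks of $\A\setminus(J_1\cup J_2)$. For
$J\subseteq\A$, put
$$ E(J)=\{B\in\A\setminus J:\ \on(G)\supseteq J\cup\{B\}\text{ for some }G\in\F\}. $$

\begin{lem}\label{L:hole}
  No hole of a good pair belongs to $E(J_1)\cup E(J_2)$.
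\end{lem}

\begin{proof}
  By symmetry, suppose that a hole $B$ lies in $E(J_2)$. Put $K=J_2\cup\{B\}$, and
  take $G$ with $\on(G)\supseteq K$. By Lemmas \ref{L:frozen} and \ref{L:swap}, there is
  $H\in\F_1$ with $\on(H)=J_2$ and $\Q(F_1',H)=\emptyset$.

  Among the feasible sets of level $\rho$ which agree with $H$ outside the blocks
  of $K$, take $H'$ closest to $G$. Exactly one block of $K$ is off for $H'$.
  Exchange an element of this block in $H'$ towards $G$, with result $H''$.

  If the partner is in a block of $K$, then $H''$ contradicts the choice of $H'$.
  If it is in another block of $\A$, then $H''\in\F_1$ has level $\rho+2$, contrary to
  Lemma \ref{L:frozen}. If it is in $U$, then $\ell(H'')=\rho+1$. But $K$ is disjoint
  from $J_1$, so $\Q(F_1',H'')=\emptyset$, contrary to Corollary \ref{C:norise}(1).
\end{proof}

\begin{lem}\label{L:move}
  In a good pair, pivot along an edge of colour $c$ from a hole $Z$ to another
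  block $A$. The new pair is good, its set of on blocks in colour $c$ is
  $J_c'=(J_c\setminus\{A\})\cup\{Z\}$, and $E(J_c)\subseteq E(J_c')$.
\end{lem}

\begin{proof}
  Since $F_c'$ is closed, $A\in J_c$. So the pivoted set $F''$ lies in $\F_c$, and
  $\on(F'')=J_c'$ has size $\rho$ and is disjoint from $J_{\bar c}$.

  We check that $F''$ is closed. An edge between two off blocks would contradict
  Lemma \ref{L:frozen}. An edge from $A$ to $U$ would give $Z\in E(J_c)$,
  contradicting Lemma \ref{L:hole}. Let $B$ be any other off block of $F''$. Before
  the pivot, no element of $Z$ had a neighbour in $B\cup U$ in colour $c$. By Lemma
  \ref{L:local}, an edge of $F''$ from $B$ to $U$ would already be an edge of the
  closed set $F_c'$.

  Now let $B\in E(J_c)$, and take $G$ with $\on(G)\supseteq J_c\cup\{B\}$. Since
  $Z\notin E(J_c)$, the block $Z$ is off for $G$, and $B\neq Z$. In $D/\PP$, exchange $Z$ in
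  $\ol G$ towards $\ol{F''}$, with partner $W$. In the result, every block of
  $J_c\cup\{B,Z\}$ other than $W$ is on. As $Z\notin E(J_c)$, we must have $W\in J_c$. Then
  $W$ is on for $G$, hence off for $F''$, and so $W=A$. This shows that $B\in E(J_c')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:barrier}]
  The barrier $(\A,X)$ is found by a graph search. By \eqref{E:count}, it has
  value $d$ provided that no feasible set has level greater than $\rho$. Suppose
  there is such a set. By \eqref{E:monotone}, one closest to $F_1$ has all of
  $\on(F_1)$ on, so $E(\on(F_1))\neq\emptyset$.

  Every block of $\A$ ends a walk of $(F_1,F_2)$ starting at a hole. We may
  therefore choose a good pair, and a walk $B_0,\ldots,B_L$ of that pair from a
  hole to a block of $E(J_1)\cup E(J_2)$, with $L$ as small as possible. By Lemma
  \ref{L:hole}, $L\geq1$. Both sets of the pair are closed and $J_1\cap J_2=\emptyset$,
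  so by induction each edge of the walk goes from a block which is off in its
  colour to a block which is on in its colour. In particular $B_1,\ldots,B_L$ are
  not holes.

  Let $c$ be the colour of $e_1$, and let $z$ be its end in $B_0$. Consider a later
  edge $e_{j+1}$ of colour $c$. In this colour, $z$ has no neighbour in the off
  block $B_j$, by closedness. It has none in $B_{j+1}$ either, by the minimality of
  $L$. So by Lemma \ref{L:local}, all of $e_2,\ldots,e_L$ survive the pivot along
  $e_1$. After this pivot $B_1$ is a hole, and by Lemma \ref{L:move} the walk
  $B_1,\ldots,B_L$ contradicts the minimality of $L$.
\end{proof}

\section{The algorithm and the min--max formula}

\begin{thm}\label{T:algorithm}
  Given a feasibility oracle for an even delta-matroid $D$, and one feasible
  set, one can find in deterministic polynomial time a pair $(F_1,F_2)$ and a
  barrier of value $|V\setminus(F_1\sd F_2)|$. This number is $\delta(D)$.
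\end{thm}

\begin{proof}
  Let $\PP_0$ be the partition into singletons. The algorithm works in rounds.
  Each round begins with a pair $P_0$, and we put $d=h_{\PP_0}(P_0)$. In the first
  round, $P_0$ consists of two copies of the given feasible set.

  Within a round, suppose we have an odd partition $\PP_j$ and a pair $P_j$ with
  $h_{\PP_j}(P_j)=d$.
  \begin{itemize}
  \item If $P_j$ is not linked, Proposition \ref{P:barrier} gives a barrier of
    value $d$. We output this barrier and $P_0$. By \eqref{E:weak}, $d=\delta(D)$.
  \item If $P_j$ is linked and Proposition \ref{P:merge} gives outcome (2), we
    call the new partition $\PP_{j+1}$ and the new pair $P_{j+1}$, and continue.
  \item If it gives outcome (1), we have a pair with $h_{\PP_j}<d$. We apply the
    last sentence of Proposition \ref{P:merge} to the mergers of this round, in
    reverse order. This gives a pair with $h_{\PP_0}<d$, which begins the next
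    round.
  \end{itemize}
  Each merger removes two blocks, so a round has at most $n/2$ mergers and as
  many conversions. There are at most $n/2+1$ rounds, by \eqref{E:parity}. Each
  step calls the oracle of $D$ directly, through Lemma \ref{L:shrink} or
  Corollary \ref{C:edges}, so its cost is bounded by a polynomial in $n$ that
  does not depend on $j$.
\end{proof}

Together with \eqref{E:weak}, this gives the formula.

\begin{thm}\label{T:minmax}
  For every even delta-matroid $D=(V,\F)$,
  $$ \delta(D)=\max_{\A,\,X}\Big(|\A|-2\max_{F\in\F}
     \#\{A\in\A:\ |A\cap(F\sd X)|\text{ is odd}\}\Big), $$
  where $\A$ ranges over the families of disjoint odd subsets of $V$, and $X$ over
  the subsets of $V$. \qed
\end{thm}

\section{Examples of barriers}\label{sec:examples}

\begin{example}[Matroids]
  Let $\F$ be the set of bases of a matroid with rank function $r$. Given
  $S\subseteq V$, let $\A$ consist of all singletons, and let $X=V\setminus S$. A basis $F$
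  has level $2|F\cap S|+|V\setminus S|-r(V)$, so the barrier has value
  $$ n+2r(V)-2\big(2r(S)+|V\setminus S|\big). $$
  The matroid partition theorem says that the largest union of two bases has
  size $\min_S\,(2r(S)+|V\setminus S|)$. Equivalently, one of these barriers is
  optimal.
\end{example}

\begin{example}[Matchings]
  Let $\F$ consist of the vertex sets of the matchings of a graph $\Gamma$. Given
  $S\subseteq V$, let $\A$ consist of the singletons of $S$ and the odd components of
  $\Gamma-S$, and let $X=S$. A component which is on sends a matching edge to $S$,
  and a vertex of $S$ is on when it is unmatched. So the largest level is $|S|$,
  attained by the empty matching. The value is the number of odd components
  minus $|S|$, as in the Tutte--Berge formula.
\end{example}

\begin{example}[Euler circuits]
  Fix a directed Euler circuit of a connected $2$-regular digraph, and record
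  any other by the set of vertices at which its transition differs. These sets
  form an even delta-matroid; see \cite[\S4.3]{WY}. So Theorem \ref{T:minmax}
  computes the least number of transitions shared by two Euler circuits.

  In the counterexamples of \cite[Theorem 6]{WY}, $V$ is the disjoint union of
  odd sets $W_0,\ldots,W_r$, with $r\geq3$ odd. A set $F$ is feasible exactly when
  $\{i: |F\cap W_i|\text{ is odd}\}$ is either empty or of the form $\{0,i\}$ with
  $i\geq1$. Take $\A=\{W_0,\ldots,W_r\}$, and let $X$ be a single vertex of $W_0$. Every
  feasible set has level $1$, so this barrier has value $r-1$. That is the
  deficiency computed in \cite{WY}.
\end{example}

\begin{remark}
  Theorem \ref{T:algorithm} does not extend to delta-matroids which are not
  even, that is, in which the axiom allows $w=u$. The following example is
  presumably folklore. Let $n$ be odd. The even subsets of $V$ form a
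  delta-matroid of deficiency $1$, and adding any one odd set gives a
  delta-matroid of deficiency $0$. So a proof that the first has positive
  deficiency must query all $2^{n-1}$ odd sets, unless evenness is known in
  advance. Thus, in the oracle model, Bouchet's covering problem has a good
  characterization for tight $2$-matroids and none for general ones.
\end{remark}

\end{document}
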